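\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cE{\mathscr{E}}
\def\cM{\mathscr{M}}
\def\cX{\mathscr{X}}
\def\fr{\mathfrak{r}}
\def\Coker{\operatorname{Coker}}
\def\dual{\operatorname{D}}
\def\Ext{\operatorname{Ext}}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\Image{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Mod{\operatorname{Mod}}
\def\opp{\operatorname{o}}
\def\Tor{\operatorname{Tor}}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\roman{subsection}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

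\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{bfhpg}[Lemma]{}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Compatible cotorsion pairs of quiver representations]{A short proof of the Holm--J\o rgensen Theorem on model categories of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen showed that a hereditary cotorsion pair of modules induces two hereditary, compatible cotorsion pairs of representations of any self-injective quiver with relations. Their proof of compatibility goes through the inverse limit of an infinite tower of pullbacks and pushouts.

\medskip
\noindent
We give a short proof in which the tower is replaced by a single short exact sequence, which is shown to split. The proof works for representations in any linear abelian category with enough projective and injective objects, and it shows that compatibility does not depend on heredity.
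\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Holm--J\o rgensen Theorem carries Gillespie's construction of compatible cotorsion pairs over from chain complexes to representations of self-injective quivers with relations, see \cite[thm.\ A]{HJ1} and \cite{G2}. We will prove it by a short argument which needs only basic homological algebra.

\subsection{Cotorsion pairs}~

For a class $\Gamma$ of objects in an abelian category, $\Gamma^{\perp}$ and ${}^{\perp}\Gamma$ denote its right and left orthogonal classes with respect to $\Ext^1$. Both are closed under extensions and direct summands. The class ${}^{\perp}\Gamma$ contains the projective objects and is closed under those coproducts which exist, and dually for $\Gamma^{\perp}$.

\begin{Definition}
Our terminology is that of \cite[def.\ 0.1]{HJ1}.
\begin{enumerate}
\setlength\itemsep{4pt}
\item $(\Gamma,\Delta)$ is a {\em cotorsion pair} if $\Gamma^{\perp}=\Delta$ and $\Gamma={}^{\perp}\Delta$. For instance, $\big({}^{\perp}(\cC^{\perp}),\cC^{\perp}\big)$ is a cotorsion pair for each class $\cC$.
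\item It is {\em hereditary} if kernels of epimorphisms between objects of $\Gamma$ are in $\Gamma$, and cokernels of monomorphisms between objects of $\Delta$ are in $\Delta$.
\item Two cotorsion pairs $(\Phi,\Phi^{\perp})$ and $({}^{\perp}\Psi,\Psi)$ are {\em compatible} if
\[
  \mbox{(Comp1)}\;\; \Ext^1(\Phi,\Psi)=0,
  \qquad
  \mbox{(Comp2)}\;\; \Phi\cap\Phi^{\perp}={}^{\perp}\Psi\cap\Psi.
\]
\end{enumerate}
\end{Definition}

These notions matter because two hereditary, compatible cotorsion pairs, when they are also complete, determine an abelian model category structure, see \cite[thm.\ 1.1]{G1} and \cite[thm.\ 2.2]{H}.

\subsection{The Main Theorem}~

\begin{Setup}
\label{set:blanket}
The following are fixed throughout the paper.
\begin{itemize}
\setlength\itemsep{4pt}
\item $k$ is a field and $\dual=\Hom_k(-,k)$.

\item $Q$ is a small $k$-preadditive category with radical $\fr$, subject to the three conditions of \cite[def.\ 2.3]{HJ1}:

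\smallskip
(Fin) The spaces $Q(p,q)$ are finite dimensional, each object has non-zero morphisms to or from only finitely many objects, and $\fr^N=0$ for some $N$.

\smallskip
(Rad) $Q(q,q)=k\cdot\id_q\oplus\,\fr(q,q)$ for each $q$, and $Q(p,q)=\fr(p,q)$ for $p\neq q$.

\smallskip
(SelfInj) There are a $k$-linear autoequivalence $W$ of $Q$ and natural isomorphisms $Q(p,q)\cong\dual Q(q,Wp)$.

\item $\cM$ is a $k$-linear abelian category with enough projective and injective objects, and $(\cA,\cB)$ is a cotorsion pair in $\cM$.

\item $\cX$ is the category of $k$-linear functors $Q\to\cM$.

\item For $q\in Q$, the exact functor $S_q:\cM\to\cX$ puts an object at $q$, puts zero elsewhere, and lets $\fr$ act by zero. Its left and right adjoints are
\[
  C_q(X)=X(q)\Big/\sum_{f\in\fr(-,q)}\Image X(f)
  \;\;,\;\;
  K_q(X)=\bigcap_{f\in\fr(q,-)}\Ker X(f).
\]
By (Fin), finitely many $f$ suffice in each formula.

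\item For a class $\cC$ of objects of $\cM$,
\begin{align*}
  \Phi(\cC)&=\{\,X\in\cX\mid C_q(X)\in\cC \mbox{ and } L_1C_q(X)=0 \mbox{ for each } q\in Q\,\},\\[1mm]
  \Psi(\cC)&=\{\,X\in\cX\mid K_q(X)\in\cC \mbox{ and } R^1K_q(X)=0 \mbox{ for each } q\in Q\,\}.
\end{align*}
We write $\cE=\Psi(\cM)$ and call its objects {\em exact}.
\end{itemize}
\end{Setup}

\begin{ThmIntro}
\label{thm:A}
The pairs $\big(\Phi(\cA),\Phi(\cA)^{\perp}\big)$ and $\big({}^{\perp}\Psi(\cB),\Psi(\cB)\big)$ are compatible cotorsion pairs in $\cX$. If $(\cA,\cB)$ is hereditary, then both are hereditary.
\end{ThmIntro}

If $\cM={}_R\!\Mod$ for a $k$-algebra $R$ and $(\cA,\cB)$ is hereditary, then this is \cite[thm.\ 3.2]{HJ1}. If, moreover, $Q$ is given by a quiver with relations, then it is \cite[thm.\ A]{HJ1}. We allow a general $\cM$ because the setup then becomes self-dual, so only half of each statement has to be proved.

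\subsection{Outline of the proof}~

The hard part of Theorem \ref{thm:A} is (Comp2). For this, Holm and J\o rgensen approximate the objects $S_q(B)$ by inverse limits of towers of pullbacks and pushouts. Controlling the limits takes thirteen lemmas, the Mittag-Leffler condition, and the Lukas Lemma, see \cite[sec.\ 6]{HJ1}. We use two observations instead.
\begin{itemize}
\setlength\itemsep{4pt}
\item $\Phi$ and $\Psi$ are the same construction: $\Phi(\cC)=\Psi(\cC)$ if $\cC$ is closed under extensions and contains zero.
\item Each $X\in\cX$ embeds canonically into a coinduced object. If $X\in\Phi(\cA)\cap\Phi(\cA)^{\perp}$, then the coinduced object is in $\Psi(\cB)$ and the cokernel is in $\Psi(\cA)=\Phi(\cA)$. So the embedding splits, and $X\in\Psi(\cB)$.
\end{itemize}

\subsection{A supplement: Exact objects}~

The towers of \cite{HJ1} also yield two identities which are not part of the main theorem, but serve to identify the trivial objects of the model category structure in \cite[thm.\ 3.4]{HJ1}. To show that these are not lost, we give them a short proof as well. It is not needed for Theorem \ref{thm:A}.

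\begin{ThmIntro}
\label{thm:B}
Assume that $(\cA,\cB)$ is hereditary and that $\cM$ has exact countable products and coproducts, as is the case for ${}_R\!\Mod$. Then
\[
  \Phi(\cA)^{\perp}\cap\cE=\Psi(\cB)
  \;\;,\;\;
  {}^{\perp}\Psi(\cB)\cap\cE=\Phi(\cA).
\]
\end{ThmIntro}

\subsection{Relation to the literature}~

The easier parts of Theorem \ref{thm:A} are proved along the lines of \cite{HJ1}. Proposition \ref{pro:pairs} follows \cite[thms.\ 1.7 and 1.8]{HJ1}, with a standard adjunction argument in place of a spectral sequence, and Proposition \ref{pro:Comp1} uses the radical filtration as in \cite[prop.\ 5.2]{HJ1}.

The equality $\Phi(\cC)=\Psi(\cC)$ comes from the classical duality $\Hom_{\Lambda}(-,\Lambda)$ over a self-injective algebra $\Lambda$. Its case $\cC={}_R\!\Mod$ is in \cite[prop.\ 4.2]{HJ1}. The splitting argument is modelled on the familiar one for chain complexes, where a complex is embedded into the cone of its identity. Indeed, it is remarked in \cite[def.\ 0.1(iv)]{HJ1} that for Gillespie's cotorsion pairs, both sides of (Comp2) consist of the split exact complexes with terms in $\cA\cap\cB$. The coinduction functors are those of \cite[cor.\ 3.9]{HJ2}, and they are also used to study objectwise split exact structures, see \cite{O} and \cite{SV}.

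Ma and Yang \cite{MY} recently considered the two cotorsion pairs over a hereditary noetherian base ring in place of $k$. They prove heredity and a version of Lemma \ref{lem:values}, and they obtain compatibility for differential modules while leaving it open for general $Q$ in their setting. We keep the base field of \cite{HJ1}.

The proof of Theorem \ref{thm:B} combines the use of augmented resolutions in \cite[thm.\ 3.12]{G2} with a functor of Jasso from $\cX$ to chain complexes, whose adjoints are studied in \cite{HJ3}. No result from the papers cited in this subsection is used in our proofs.

\subsection{Contents of the paper}~

Section \ref{sec:functor} fixes notation for functor categories. Section \ref{sec:pairs} constructs the two cotorsion pairs and treats heredity. Section \ref{sec:A} derives Theorem \ref{thm:A} from two propositions, which are proved in Sections \ref{sec:Comp1} and \ref{sec:Comp2}. Section \ref{sec:B} contains the proof of Theorem \ref{thm:B}.

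\section{Functor categories}
\label{sec:functor}

This section recalls some standard constructions. For $\cM={}_R\!\Mod$, the functors $\Hom_Q$, $\otimes_Q$, $\Ext_Q$, and $\Tor^Q$ below are the usual ones.

\begin{bfhpg}[\bf Finite modules]
A {\em finite left module} is a $k$-linear functor $M:Q\to{}_k\!\Mod$ with $\sum_q\dim_kM(q)<\infty$. A {\em finite right module} is a finite left module over $Q^{\opp}$. Examples are $P\langle q\rangle=Q(q,-)$ and $P\{q\}=Q(-,q)$, and we call finite direct sums of these {\em free}. Each finite module has a composition series and a resolution by free modules. By (Fin) and (Rad), the simple modules are
\[
  S\langle q\rangle=P\langle q\rangle/\fr(q,-)
  \;\;,\;\;
  S\{q\}=P\{q\}/\fr(-,q).
\]
\end{bfhpg}

\begin{bfhpg}[\bf Ext and Tor]
For $X\in\cX$, set
\[
  \Hom_Q(P\langle q\rangle,X)=X(q)=P\{q\}\otimes_QX.
\]
These formulae extend to additive functors on free modules: By Yoneda's Lemma, a morphism of free modules is a matrix of morphisms in $Q$, and we apply $X$ to the entries. Taking (co)homology over a free resolution of a finite left module $M$ or a finite right module $M'$ gives objects $\Ext^i_Q(M,X)$ and $\Tor^Q_i(M',X)$ of $\cM$. They are functorial and have long exact sequences in both variables. For $i=0$ they are written $\Hom_Q(M,X)$ and $M'\otimes_QX$. Choosing generators of $\fr(q,-)$ and $\fr(-,q)$ shows
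\[
  K_q=\Hom_Q(S\langle q\rangle,-)
  \;\;,\;\;
  C_q=S\{q\}\otimes_Q-.
\]
\end{bfhpg}

\begin{bfhpg}[\bf Coinduced objects]
\label{par:coinduced}
Evaluation at $p$ is an exact functor $\cX\to\cM$. It has the exact left adjoint $F_p=P\langle p\rangle\otimes_k-$ and the exact right adjoint $G_p=\Hom_k(P\{p\},-)$. For a family $V=(V_p)_{p\in Q}$ of objects of $\cM$, set
\[
  G(V)=\prod_pG_p(V_p).
\]
The product exists because it is finite at each object of $Q$. Let $\varepsilon_q:G(V)(q)\to V_q$ be the projection to the $q$th factor followed by the counit. If $V_p=X(p)$ for each $p$, then the units give a morphism
\begin{equation}
\label{equ:unit}
  \eta:X\to G(V)
  \quad\mbox{with}\quad
  \varepsilon_q\eta_q=\id_{X(q)}.
\end{equation}
In particular, $\eta$ is a monomorphism. Embedding each $X(p)$ into an injective object shows that $\cX$ has enough injective objects, and that each of them is a summand of some $G(V)$.

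For any family $V$ and free $P$, we have $\Hom_Q\big(P,G(V)\big)\cong\prod_p\Hom_k\big(P(p),V_p\big)$ naturally in $P$. The right hand side makes sense for all finite left modules and is exact on them, so
\begin{equation}
\label{equ:G}
  \Ext_Q^{\geqslant1}\big(S\langle q\rangle,G(V)\big)=0,
  \quad\mbox{and}\quad
  \varepsilon_q \mbox{ restricts to an isomorphism } K_qG(V)\to V_q.
\end{equation}
Thus $\Ext_Q^{\geqslant1}(S\langle q\rangle,-)$ vanishes on injective objects, whence $R^iK_q=\Ext_Q^i(S\langle q\rangle,-)$.
\end{bfhpg}

\begin{bfhpg}[\bf Duality]
\label{par:duality}
Setup \ref{set:blanket} is preserved if we replace $(Q,W,\cM,\cA,\cB)$ by $(Q^{\opp},W^{-1},\cM^{\opp},\cB,\cA)$. This replaces $\cX$ by $\cX^{\opp}$, and it interchanges $\Ext_Q$ with $\Tor^Q$, $K_q$ with $C_q$, $G_q$ with $F_q$, and $\Psi$ with $\Phi$. The word ``dual'' always refers to this replacement.

For instance, the dual of Paragraph \ref{par:coinduced} says that $\cX$ has enough projective objects, that $L_iC_q=\Tor^Q_i(S\{q\},-)$, and that for $U\in\cM$,
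\begin{equation}
\label{equ:F}
  L_{\geqslant1}C_q(F_pU)=0
  \;\;,\;\;
  C_p(F_pU)\cong U
  \;\;,\;\;
  C_q(F_pU)=0 \mbox{ if } q\neq p.
\end{equation}
\end{bfhpg}

\section{The cotorsion pairs $\big(\Phi(\cA),\Phi(\cA)^{\perp}\big)$ and $\big({}^{\perp}\Psi(\cB),\Psi(\cB)\big)$}
\label{sec:pairs}

This section proves all of Theorem \ref{thm:A} apart from compatibility. From now on, $\cC$ is a class in $\cM$ which contains zero and is closed under extensions, such as $\cA$, $\cB$, or $\cM$.

\begin{Lemma}
\label{lem:length}
\begin{enumerate}
\setlength\itemsep{4pt}
\item If $X\in\Psi(\cC)$, then $\Hom_Q(-,X)$ is exact on finite left modules and takes values in $\cC$.
\item If $X\in\Phi(\cC)$, then $-\otimes_QX$ is exact on finite right modules and takes values in $\cC$.
\item If $0\to X\to Y\to Z\to0$ is exact with $X,Y\in\cE$, then $Z\in\cE$, and the sequence stays exact under each $K_q$.
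\end{enumerate}
\end{Lemma}

\begin{proof}
(i): If $M$ is simple, then $\Ext^1_Q(M,X)=0$ and $\Hom_Q(M,X)\in\cC$ by the definition of $\Psi(\cC)$. The long exact sequence and induction on length extend both statements to all finite $M$. Part (ii) is dual.

(iii): By (i), the functor $\Hom_Q(-,X)$ is exact on a free resolution of $S\langle q\rangle$, so $R^{\geqslant1}K_q(X)=0$. Since also $R^1K_q(Y)=0$, the long exact sequence gives the claims.
\end{proof}

\begin{Lemma}
\label{lem:adjoint}
If $S:\cM\to\cX$ is an exact functor with right adjoint $K$, then
\[
  S(\cA)^{\perp}=\{\,Y\in\cX\mid K(Y)\in\cB \mbox{ and } R^1K(Y)=0\,\}.
\]
\end{Lemma}

\begin{proof}
Pick a short exact sequence $0\to Y\to I\to Y'\to0$ with $I$ injective. Adjunction gives
\[
  \Ext^1_{\cX}(SA,Y)\cong\Coker\big(\Hom_{\cM}(A,KI)\to\Hom_{\cM}(A,KY')\big).
\]
If this vanishes for each $A\in\cA$, then an epimorphism from a projective object to $KY'$ factors through $KI$. So $KI\to KY'$ is an epimorphism, that is, $R^1K(Y)=0$.

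We can hence assume $R^1K(Y)=0$. Then $0\to KY\to KI\to KY'\to0$ is exact, and $KI$ is injective because $S$ is exact. So the displayed cokernel is $\Ext^1_{\cM}(A,KY)$, which vanishes for each $A\in\cA$ if and only if $KY\in\cB$.
\end{proof}

\begin{Proposition}
\label{pro:pairs}
The pairs $\big(\Phi(\cA),\Phi(\cA)^{\perp}\big)$ and $\big({}^{\perp}\Psi(\cB),\Psi(\cB)\big)$ are cotorsion pairs in $\cX$, and they are hereditary if $(\cA,\cB)$ is.
\end{Proposition}

\begin{proof}
By duality it suffices to treat the second pair. It is a cotorsion pair because Lemma \ref{lem:adjoint} gives
\begin{equation}
\label{equ:generated}
  \Psi(\cB)=\{\,S_q(A)\mid q\in Q,\ A\in\cA\,\}^{\perp}.
\end{equation}
If $\cB$ is closed under cokernels of monomorphisms, then so is $\Psi(\cB)$ by Lemma \ref{lem:length}(iii). In particular, $\Psi(\cB)$ is closed under cosyzygies, so $\Ext^2_{\cX}\big({}^{\perp}\Psi(\cB),\Psi(\cB)\big)=0$. The long exact sequence now shows that ${}^{\perp}\Psi(\cB)$ is closed under kernels of epimorphisms.
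\end{proof}

\section{Proof of Theorem \ref{thm:A}}
\label{sec:A}

In view of Proposition \ref{pro:pairs}, only compatibility remains. Condition (Comp1) is Proposition \ref{pro:Comp1} below. It says $\Phi(\cA)\subseteq{}^{\perp}\Psi(\cB)$ and $\Psi(\cB)\subseteq\Phi(\cA)^{\perp}$. Proposition \ref{pro:Comp2} below and its dual say
\[
  \Phi(\cA)\cap\Phi(\cA)^{\perp}\subseteq\Psi(\cB)
  \;\;,\;\;
  {}^{\perp}\Psi(\cB)\cap\Psi(\cB)\subseteq\Phi(\cA).
\]
The four inclusions give
\[
  \Phi(\cA)\cap\Phi(\cA)^{\perp}=\Phi(\cA)\cap\Psi(\cB)={}^{\perp}\Psi(\cB)\cap\Psi(\cB),
\]
so condition (Comp2) holds. \qed

\section{Condition (Comp1)}
\label{sec:Comp1}

This section verifies (Comp1) by filtering each object of $\Phi(\cA)$ by coproducts of objects $S_q(A)$.

\begin{Proposition}
\label{pro:Comp1}
We have $\Phi(\cA)\subseteq{}^{\perp}\Psi(\cB)$.
\end{Proposition}

\begin{proof}
Let $X\in\Phi(\cA)$. Define $X_i,Z_i\in\cX$ by
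\[
  X_i(q)=\fr^i(-,q)\otimes_QX
  \;\;,\;\;
  Z_i(q)=\big(\fr^i(-,q)/\fr^{i+1}(-,q)\big)\otimes_QX,
\]
so that $X_0=X$ and $X_N=0$. By Lemma \ref{lem:length}(ii), the sequences $0\to X_{i+1}\to X_i\to Z_i\to0$ are exact and $Z_i(q)\in\cA$. The functor $Z_i$ vanishes on $\fr$, so $Z_i\cong\coprod_qS_q\big(Z_i(q)\big)$ by (Rad). Equation \eqref{equ:generated} gives $Z_i\in{}^{\perp}\Psi(\cB)$, and closure under extensions gives $X\in{}^{\perp}\Psi(\cB)$.
\end{proof}

\section{Condition (Comp2)}
\label{sec:Comp2}

This section carries out the two steps described in the introduction. The first is where self-injectivity enters.

\begin{Lemma}
\label{lem:equal}
We have $\Phi(\cC)=\Psi(\cC)$. In particular, $\cE=\Phi(\cM)$.
\end{Lemma}

\begin{proof}
For a finite left module $M$, define a right module by $M^*(p)=\Hom_Q(M,P\langle p\rangle)$. Condition (SelfInj) says $P\langle p\rangle\cong\dual P\{Wp\}$, so $M^*(p)\cong\dual M(Wp)$ and the functor $(-)^*$ is exact. Yoneda's Lemma gives $P\langle q\rangle^*\cong P\{q\}$, and hence $P^*\otimes_QX\cong\Hom_Q(P,X)$ naturally in the free module $P$.

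Let $X\in\Phi(\cC)$ and let $P_{\bullet}$ be a free resolution of $S\langle q\rangle$. Then
\[
  0\to S\langle q\rangle^*\to P_0^*\to P_1^*\to P_2^*
\]
is an exact sequence of finite right modules. By Lemma \ref{lem:length}(ii) it stays exact under $-\otimes_QX$, which turns it into
\[
  0\to S\langle q\rangle^*\otimes_QX\to\Hom_Q(P_0,X)\to\Hom_Q(P_1,X)\to\Hom_Q(P_2,X).
\]
So $R^1K_q(X)=0$ and $K_q(X)\cong S\langle q\rangle^*\otimes_QX$, and the latter is in $\cC$ by Lemma \ref{lem:length}(ii). This proves $\Phi(\cC)\subseteq\Psi(\cC)$, and the opposite inclusion is dual.
\end{proof}

\begin{Lemma}
\label{lem:values}
If $Y\in\Phi(\cA)^{\perp}$, then $Y(q)\in\cB$ for each $q\in Q$.
\end{Lemma}

\begin{proof}
Equation \eqref{equ:F} gives $F_q(\cA)\subseteq\Phi(\cA)$, so $Y\in F_q(\cA)^{\perp}$. Apply Lemma \ref{lem:adjoint} to $F_q$, whose right adjoint is evaluation at $q$.
\end{proof}

\begin{Proposition}
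\label{pro:Comp2}
We have $\Phi(\cA)\cap\Phi(\cA)^{\perp}\subseteq\Psi(\cB)$.
\end{Proposition}

\begin{proof}
Let $X\in\Phi(\cA)\cap\Phi(\cA)^{\perp}$, set $V_p=X(p)$, and complete \eqref{equ:unit} to a short exact sequence
\begin{equation}
\label{equ:cone}
  0\to X\xrightarrow{\eta}G(V)\to Z\to0.
\end{equation}
We have $X\in\Psi(\cA)$ by Lemma \ref{lem:equal}, and $G(V)\in\Psi(\cB)$ by Lemma \ref{lem:values} and Equation \eqref{equ:G}. So Lemma \ref{lem:length}(iii) shows that $Z\in\cE$ and that the first row of the following diagram is exact.
\[
\xymatrix{
  0 \ar[r] & K_q(X) \ar[r]^-{K_q(\eta)} \ar@{=}[d] & K_qG(V) \ar[r] \ar[d]^{\varepsilon_q}_{\cong} & K_q(Z) \ar[r] & 0 \\
  0 \ar[r] & K_q(X) \ar[r] & X(q) \ar[r] & \Hom_Q\big(\fr(q,-),X\big) \ar[r] & 0
}
\]
The second row is obtained by applying $\Hom_Q(-,X)$ to $0\to\fr(q,-)\to P\langle q\rangle\to S\langle q\rangle\to0$, and is exact by Lemma \ref{lem:length}(i). The square commutes by \eqref{equ:unit}, and the middle vertical morphism is invertible by \eqref{equ:G}. Hence $K_q(Z)\cong\Hom_Q\big(\fr(q,-),X\big)$, which is in $\cA$ by Lemma \ref{lem:length}(i).

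Thus $Z\in\Psi(\cA)$, and $\Psi(\cA)=\Phi(\cA)$ by Lemma \ref{lem:equal}. Since $X\in\Phi(\cA)^{\perp}$, the sequence \eqref{equ:cone} splits. So $X$ is a direct summand of $G(V)\in\Psi(\cB)$, whence $X\in\Psi(\cB)$.
\end{proof}

The proof of Theorem \ref{thm:A} is now complete.

\section{Proof of Theorem \ref{thm:B}}
\label{sec:B}

The class $\cE$ is self-dual by Lemma \ref{lem:equal}, so it is enough to prove the first identity. The inclusion $\supseteq$ holds by Proposition \ref{pro:Comp1}. For the inclusion $\subseteq$, let $Y\in\Phi(\cA)^{\perp}\cap\cE$, $q\in Q$, and $A\in\cA$ be given. We must show $\Ext^1_{\cM}(A,K_qY)=0$. Choose two exact complexes as follows.
\begin{itemize}
\setlength\itemsep{4pt}
\item $P_{\bullet}$ is an exact complex of free left modules with $P_0=P\langle q\rangle$ and $\Coker(P_1\to P_0)=S\langle q\rangle$. To get it, splice a free resolution of $S\langle q\rangle$ with the image under $\dual$ of a free resolution of $S\{q\}$. That image consists of free modules by (SelfInj).
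\item $A_{\bullet}$ is an augmented projective resolution $\cdots\to A_2\to A_1\to A\to0$, with $A$ in degree zero. Its terms are in $\cA$, and by heredity so are the cokernels of its differentials.
\end{itemize}
Let $T$ be the coproduct total complex of $P_{\bullet}\otimes_kA_{\bullet}$, which is a complex over $\cX$.

If $M'$ is a finite right module, then $M'\otimes_QT$ is the total complex of $(M'\otimes_QP_{\bullet})\otimes_kA_{\bullet}$. The complex of vector spaces $M'\otimes_QP_{\bullet}$ is a countable direct sum of shifts of $k$ and of $k\xrightarrow{\id}k$. So $M'\otimes_QT$ is a countable coproduct of shifts of $A_{\bullet}$ and of the cone of $\id_{A_{\bullet}}$. It is therefore exact, and the cokernels of its differentials are in $\cA$.

Taking $M'=P\{p\}$ for each $p$ shows that $T$ is exact. The terms of $T$ are $C_p$-acyclic by \eqref{equ:F} and exactness of coproducts, so $T_{\geqslant n}$ computes the derived functors of $C_p$ on $U_n=\Coker(T_{n+1}\to T_n)$. Taking $M'=S\{p\}$ now gives $C_p(U_n)\in\cA$ and $L_1C_p(U_n)=\H_{n+1}(C_pT)=0$. Hence $U_n\in\Phi(\cA)$ for each $n$, and as $Y\in\Phi(\cA)^{\perp}$, the complex $\Hom_{\cX}(T,Y)$ is exact.

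By adjunction, $\Hom_{\cX}(T,Y)$ is the product total complex $\Hom_{\cM}(A_{\bullet},E)$, where $E=\Hom_Q(P_{\bullet},Y)$. The complex $E$ is exact by Lemma \ref{lem:length}(i). So $\Hom_{\cM}(A_{\geqslant1},E)$ is exact, because $A_{\geqslant1}$ is a right bounded complex of projective objects. The degreewise split sequence $0\to A\to A_{\bullet}\to A_{\geqslant1}\to0$ then shows that $\Hom_{\cM}(A,E)$ is exact. In particular, $\Hom_{\cM}(A,-)$ preserves exactness of
\[
  0\to K_q(Y)\to Y(q)\to\Ker(E^1\to E^2)\to0,
\]
where $Y(q)=E^0$. Hence $\Ext^1_{\cM}(A,K_qY)$ embeds into $\Ext^1_{\cM}\big(A,Y(q)\big)$, which is zero by Lemma \ref{lem:values}. \qed

\end{document}
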